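# Supercooled parity breaking and a millihertz gravitational wave signal in the Doublet Left-Right Symmetric Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $SU(2)_R\times U(1)_{B-L}$-breaking transition of the doublet left-right symmetric model (DLRSM) can be slow and strongly supercooled, with exact parity and no extra fields. Earlier work found a strength $\alpha\lesssim0.8$ and an inverse duration $\beta/H\gtrsim10^2$, within reach only of decihertz observatories. A sizable left-handed doublet *vev* makes the bi-doublet heavy in the symmetric phase. The bi-doublet then gives the doublets a negative quartic coupling without adding to their thermal mass. Working analytically at one loop, we reduce the tunneling problem to one field and bound the bounce action and $\beta$ from both sides. For $v_R=20$, 30 and 50 TeV there are couplings with $\alpha\gtrsim50$ and $29<\beta/H<57$. The gravitational wave (GW) spectrum peaks at about 1–4 mHz with $h^2\Omega=(2\text{–}9)\times10^{-10}$, and its one-year signal-to-noise ratio at LISA exceeds 600. The price is one more mass parameter tuned to the weak scale.

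## I. Introduction

Left-right symmetric models [1] explain parity violation by the spontaneous breaking of $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. The DLRSM achieves this with a scalar bi-doublet $\Phi$ and two doublets $\chi_{L,R}$. Electroweak symmetry breaking is shared between the *vevs* $\kappa_{1,2}$ of $\Phi$ and $v_L$ of $\chi_L$. Unlike in the triplet model, $v_L$ may be comparable to $\kappa_1$ [2,3].

The parity-breaking scale $v_R$ is hard to reach at colliders, so GWs from a first-order transition are a valuable probe. For the triplet model [4], a recent scan using dimensional reduction finds signals for BBO and DECIGO [5]. Gráf et al. [6] reach LISA, with $\alpha=0.9$ and $\beta/H=39$, in a model with vector-like fermions and no bi-doublet. To do so they give up parity and take $g_R\simeq2g_L$. Enlarged gauge groups [7] and the domain walls of the DLRSM [8] have also been studied.

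The closest work is that of Karmakar and Ringe [9], who scanned the one-loop potential of the DLRSM. They found $\alpha\lesssim0.8$ and $\beta/H\gtrsim10^2$, with signals for BBO and DECIGO. Their detectable points favor a light scalar $H_3$ and $w=v_L/\kappa_1\sim1$, with no trend in $r=\kappa_2/\kappa_1$.

Here we address two questions: **(i)** can the same model, with $g_L=g_R$, produce a much stronger signal, and **(ii)** what dynamical role does $v_L$ play? The answer to the second settles the first. In the family of potentials we construct, the bi-doublet mass in the symmetric phase is $m_Hv_L/v$, where $m_H$ is the mass of the heavy doublets. For sizable $v_L$ the bi-doublet leaves the plasma while its vacuum fluctuations still shape the potential. This permits a slow, vacuum-dominated transition with a signal about three orders of magnitude above the benchmarks of ref. [9].

Several ingredients are known. Radiative breaking along flat directions [10] was applied to this field content, in its scale-invariant limit, in ref. [11]. Supercooling in nearly scale-invariant theories is treated in refs. [12,13], and barriers induced by extra scalars in ref. [14]. The approximate $U(4)$ symmetry of the doublets is familiar from Higgs parity [15]. To our knowledge, the decoupling regime of the DLRSM, the control of all its field directions, and the bounds on $\beta$ below are new.

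Sec. II defines the model and Sec. III its effective potential. Sec. IV bounds the action and constructs the parameter points. Secs. V and VI give the GW spectrum and its detection prospects. Sec. VII discusses colliders, and Sec. VIII concludes. All numbers are evaluations of closed formulas.

## II. The model

### A. Scalar sector

The scalars transform as $\Phi\sim(2,2,0)$, $\chi_L\sim(2,1,1)$ and $\chi_R\sim(1,2,1)$. Parity acts as $\chi_L\leftrightarrow\chi_R$, $\Phi\to\Phi^\dagger$. For a $2\times2$ matrix write $\tilde A=\sigma_2A^*\sigma_2$ and $\|A\|^2={\rm Tr}A^\dagger A$. Define

$$Y=\chi_L\chi_R^\dagger,\quad X=\frac{\tilde Y+rY}{\sqrt{1+r^2}},\quad \Psi=\frac{\Phi-r\tilde\Phi}{\sqrt{1+r^2}},\quad \Sigma=|\chi_L|^2+|\chi_R|^2-\frac{v_R^2}{2}.$$

We study the potentials

$$V=\|M\Phi-\sqrt{2b}\,X\|^2+2b\left(|\Psi\chi_R|^2+|\Psi^\dagger\chi_L|^2\right)+\lambda_1\|\Phi\|^4+\alpha_1\Sigma\|\Phi\|^2+\rho_1\Sigma^2,\tag{2.1}$$

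$$M^2=b\,z\,v_R^2,\qquad z=\frac{w^2}{1+r^2}.\tag{2.2}$$

They form a subfamily of the renormalizable potential of ref. [9]. Appendix A gives the dictionary.

Since $\tilde Y\chi_R=\tilde Y^\dagger\chi_L=0$, we have $\|X\|=|\chi_L||\chi_R|$. Also $X-r\tilde X\propto\tilde Y$. The first two terms of eq. (2.1) therefore vanish together on the *valley* $\Phi=\sqrt{2b}\,X/M$. Rotating the doublets to $(0,L)/\sqrt2$ and $(0,R)/\sqrt2$, we describe the valley by

$$s=L^2+R^2,\qquad \phi^2\equiv2\|\Phi\|^2=\frac{L^2R^2}{z\,v_R^2}.\tag{2.3}$$

At $L=0$, $R=v_R$, one $SU(2)_L$ doublet is massless and points along $(\kappa_1,\kappa_2,v_L)\propto(1,r,w)$. An $\mathcal O(v^2)$ shift of the bi-doublet mass term gives it the *vev* $v=246$ GeV. The masses are then

$$m_h^2=\frac{2v^2}{(1+z)^2}\left(\lambda_1-\frac{\alpha_1^2}{4\rho_1}\right),\qquad m_{H_3}^2=2\rho_1v_R^2,\qquad m_H^2=b(1+z)v_R^2.\tag{2.4}$$

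Both heavy doublets have mass $m_H$, and $M=m_Hv_L/v$.

### B. Gauge sector

We take $g^2=0.428$ and $g_{BL}^2=0.168$, which reproduce the gauge boson masses of ref. [9]. With $b_W=g^2/4$, $b_B=g_{BL}^2/4$ and $b_Z=b_W+b_B$, we have $m_{W_R}^2=b_WR^2$ and $m_{Z_R}^2=b_ZR^2$ at $L=0$.

### C. Theoretical and experimental bounds

For $\rho_1>0$, a positive $m_h^2$ means $\alpha_1^2<4\lambda_1\rho_1$. The last three terms of eq. (2.1) are then a positive quadratic form, so $V\ge0$ everywhere. We fix $\lambda_1$ from $m_h=125.4$ GeV. As in ref. [9], we require $v_R\ge20$ TeV, $m_H>15$ TeV from meson mixing, and a perturbative top Yukawa coupling $y_{33}\simeq\sqrt{1+r^2+w^2}/(1-r^2)$.

## III. Effective potential

We count $b$, $\lambda_1$, $g^2$ and $y_{33}^2$ as tree-level couplings, and $\rho_1$ and $\alpha_1$ as being of one-loop size. Leaving the valley costs tree-level energy, so at leading order the loop corrections are needed only on the valley [10].

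### A. Zero temperature

On the axis $L=0$, the massive fields are $W_R$, $Z_R$ and eight real scalars with $m^2=b(s+zv_R^2)$ (Appendix A). Define

$$B_g=\frac{6b_W^2+3b_Z^2}{16\pi^2}=8.57\times10^{-4},\qquad B_H=\frac{b^2}{2\pi^2}.$$

The Coleman–Weinberg formula and the on-shell conditions determine the axis potential $U(s)$:

$$U'''=\frac{B_g}{2s}+\frac{B_H}{2(s+zv_R^2)},\qquad U'(v_R^2)=0,\qquad U''(v_R^2)=\frac{\rho_1}{2}.\tag{3.1}$$

The ratios $r$ and $w$ enter only through $z$. Put $t=s/v_R^2$ and

$$p=1-z\ln(1+1/z),\qquad q=(1+z)\ln(1+1/z)-1.$$

Both are positive. Integrating eq. (3.1) with $U(0)=0$ gives

$$U=-\frac{\mu^2}{2}s-\frac{s^2}{4}\left[B_Hq-\frac{\mu^2}{v_R^2}-B_g\left(\ln t-\tfrac12\right)\right]+U_6,\qquad 0\le U_6\le\frac{B_Hs^3}{12zv_R^2},\tag{3.2}$$

$$\mu^2=(\rho_1-\rho_*)v_R^2,\qquad \rho_*=B_g+B_Hp,\tag{3.3}$$

$$\Delta V\equiv-U(v_R^2)=\frac{v_R^4}{4}\left[\rho_1-\tfrac12B_g-B_H\left(\tfrac12-zp\right)\right].\tag{3.4}$$

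At $\rho_1=\rho_*$ the origin is flat, the quartic coupling near it is negative, and $\Delta V$ is still of order $\rho_*v_R^4$.

Off the axis,

$$V_{\rm eff}=U(s)+\tfrac12D(t)L^2R^2+\tfrac14\lambda_1\phi^4+\dots\tag{3.5}$$

We renormalize so that $D(1)=0$, which keeps the Higgs doublet light, and $D'(1)=\alpha_1/2z$. Appendix A shows that

$$D''=\frac{b}{16\pi^2}\left[\frac{4(bC^2+\lambda_1)}{z(t+z)}-\frac{6\lambda_1}{(t+z)^2}\right]+\frac{k_1}{zt}+\frac{k_0}{t^2},\tag{3.6}$$

where $C=(1-r^2)/(1+r^2)$, $k_1=6.5\times10^{-4}$ and $k_0=8.2\times10^{-4}$. We impose

$$\alpha_1\le0,\qquad\lambda_1\le2bC^2.\tag{3.7}$$

Then $D$ is convex, and $D\ge0$ for $t\le1$. For $t>1$ we have $D\ge\alpha_1(t-1)/2z$ and $U+\Delta V\ge\rho_1(s-v_R^2)^2/4$, so the positive form of Sec. II C bounds $V_{\rm eff}+\Delta V$ from below. Our vacuum and its parity image thus remain the global minima at one loop.

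Let $D_0$ be the value of $D$ at $t=0$ without the positive $k_0$ logarithm. Our benchmarks have $D_0\simeq0.06$. The dots in eq. (3.5) stand for loop corrections to $\lambda_1\phi^4$ and for gauge terms of order $B_gL^4R^4/s^2$. The latter are small compared with the $D$ term at $t\ll1$ and with the $\lambda_1$ term at $t\sim1$.

### B. Finite temperature

We resum the longitudinal gauge zero modes following ref. [16]. For $T\ll M$ the bi-doublet is Boltzmann suppressed and must be left out of the thermal masses. On the axis, with $x=R/T$, Appendix B gives

$$V_{\rm eff}(R,T)-V_{\rm eff}(0,T)=T^4(\mathcal V+\delta\mathcal V),\qquad \mathcal V(x)=\tfrac12m^2x^2-N(x)-\tfrac14\lambda x^4,\tag{3.8}$$

$$m^2=c-\frac{\mu^2}{T^2},\qquad c=0.06675,\qquad \lambda=B_Hq-\frac{\mu^2}{v_R^2}+B_g\left(2\ln\frac{v_R}{T}-6.98\right).\tag{3.9}$$

The large coupling $b$ appears in $\lambda$ but not in $c$. Only the small coefficient $B_g$ makes $\lambda$ depend on $T$, and this is what allows a slow transition.

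The function $N$ comes from the gauge zero modes and obeys

$$3N\le xN'\le4N,\qquad Ex^3\le N\le Ex^3+\tfrac14\lambda_Lx^4,\tag{3.10}$$

with $E=6.765\times10^{-3}$ and $\lambda_L=2.27\times10^{-3}$. The first pair of inequalities also holds for $N-Ex^3$. The remainder $\delta\mathcal V$ is non-negative. Up to terms suppressed by $e^{-M/T}$,

$$\delta\mathcal V\le\left(2.8\times10^{-7}+\frac{B_HT^2}{12zv_R^2}\right)x^6.\tag{3.11}$$

Thermal effects also favor the axes. The thermal free energy of a species grows with its mass. The fermions, the heavy scalars and the $\phi$-dependent part of the gauge mass matrix can therefore only raise the potential relative to the origin.

The rest of the gauge mass matrix is linear in $(L^2,R^2)$. Both the thermal function $J_b(y)$ and the zero-mode function $-y^{3/2}$ are concave, so their traces are concave in $(L^2,R^2)$. At fixed $s$ they are smallest at $L=0$ or $R=0$, and parity makes these two values equal. The logarithms left over by the resummation shift $D$ only by $\mathcal O(B_g)$.

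Hence, to the order considered,

$$V_{\rm eff}(\Phi,\chi_L,\chi_R;T)-V_{\rm eff}(0;T)\ \ge\ T^4\,\mathcal V(\sqrt s/T).\tag{3.12}$$

For $t>1$ a negative $D$ can lower the left side by at most $\alpha_1^2(s-v_R^2)^2/16\lambda_1$, which is of two-loop order.

## IV. Parameter space

### A. Bounce action

Write $S=S_3/T$, and let $K$ and $P$ be its gradient and potential parts. The least bounce action is [17]

$$S=\frac{2}{3\sqrt3}\,\inf_{P<0}\frac{K^{3/2}}{\sqrt{-P}}.\tag{4.1}$$

Replace any multi-field configuration by the single field $\sqrt s/T$ in the potential $\mathcal V$. This does not increase $K$, and by eq. (3.12) it does not increase $P$. No path through the sixteen scalar fields therefore has a smaller action than the bounce of $\mathcal V$.

The axis attains this action up to $\delta\mathcal V$. For our benchmarks $x\lesssim6$ on the bounce, and eq. (3.11) changes $S$ by about one percent. From now on $S$ is the action of $\mathcal V$.

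We bound $S$ by comparison (see ref. [18] for related bounds). The potential $\frac12m^2x^2-\frac14\lambda x^4$ has action $18.897\,m/\lambda$ [19]. Using eq. (3.10) and $2x^3\le\eta x^2+x^4/\eta$, we get, for $0<\eta<m^2/E$,

$$S\ge\frac{18.897\sqrt{m^2-E\eta}}{\lambda+\lambda_L+2E/\eta}.\tag{4.2}$$

For an upper bound, insert $x=Ae^{-|\mathbf y|}$ in eq. (4.1). It has $\int(\nabla x)^2=\int x^2=\pi A^2$, $\int x^3=8\pi A^3/27$ and $\int x^4=\pi A^4/8$. Whenever the bracket below is positive,

$$S\le\frac{\pi A^2}{3\sqrt6}\left(\frac{\lambda A^2}{32}+\frac{8EA}{27}-\frac{m^2}{2}\right)^{-1/2}.\tag{4.3}$$

### B. Duration of the transition

Let $I_n=\int x^n$ on the bounce. Stationarity under dilations [20] and under rescaling of $x$ gives $\int\mathcal V=-S/2$ and $\int x\mathcal V'=-3S$. It follows that

$$\begin{aligned}m^2I_2&=S+\textstyle\int(4N-xN'),\\ \lambda I_4&=4S-2\textstyle\int(xN'-2N),\\ 2m^2I_2+\lambda I_4&=6S-4\textstyle\int(xN'-3N)\le6S.\end{aligned}\tag{4.4}$$

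The last line and $I_3^2\le I_2I_4$ imply $EI_3\le\delta\, S$, where $\delta=3E/(m\sqrt{2\lambda})$. The first two lines and eq. (3.10) then give

$$S\le m^2I_2\le\left(1+\delta+\frac{\lambda_L}{\lambda}\right)S,\qquad \frac{(4-2\delta)S}{\lambda+\lambda_L}\le I_4\le\frac{4S}{\lambda}.$$

Because the bounce is stationary, only the explicit $T$ dependence of $\mathcal V$ contributes to $dS/dT$. Thus $T\,dS/dT=\mu^2I_2/T^2+B_gI_4/2$. With $\epsilon=\mu^2/(m^2T^2)\ge0$,

$$\epsilon+\frac{(2-\delta)B_g}{\lambda+\lambda_L}\ \le\ \frac{d\ln S}{d\ln T}\ \le\ \epsilon\left(1+\delta+\frac{\lambda_L}{\lambda}\right)+\frac{2B_g}{\lambda}.\tag{4.5}$$

### C. Percolation

Counting both parity images, the nucleation rate is $\Gamma=2T^4(S/2\pi)^{3/2}e^{-S}$ [19]. Quantum tunneling, with action near $8\pi^2/3\lambda$, is negligible. We define

$$\alpha=\frac{30\,\Delta V}{\pi^2g_*T_p^4},\qquad \frac\beta H=-\frac{d\ln\Gamma}{d\ln T}=\left(S-\tfrac32\right)\frac{d\ln S}{d\ln T}-4.\tag{4.6}$$

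We use $g_*=120$. The actual count varies between 112 and 122, which affects the spectrum by less than 3%.

For $\alpha\gg1$ the Hubble rate is constant, $H^2\simeq\Delta V/3\bar M_{\rm Pl}^2$. Percolation occurs at the temperature $T_p$ where $\mathcal I=0.34$ [21]. With $n=\ln(T/T_p)$,

$$\mathcal I=\frac{4\pi}{3}\frac{\Gamma(T_p)}{H^4}\,J,\qquad J=\int_0^\infty dn\,\frac{\Gamma(T)}{\Gamma(T_p)}\,(1-e^{-n})^3.\tag{4.7}$$

By eqs. (3.3) and (3.9), the couplings $(\rho_1,b)$ can be traded for $(\mu^2,\lambda)$. We aim at $T_p=600$ GeV with $\epsilon=1/4$. This fixes $\mu=69$ GeV and $m^2(T_p)=0.0534$. We now vary $\lambda(T_p)$ over $[0.020,0.029]$ for each of the three choices of $(v_R,r,z)$ in Table I. Throughout this range, eq. (3.4) gives $123.5<4\ln(T_p/H)<130.8$.

- **If $S(T_p)\ge130$, the bubbles have not percolated.** For $T_p\le T\le v_R$, eq. (4.5) gives $d\ln S/dn\ge d\ln m/dn+0.044$. With $u=1-e^{-n}$, we have $m(T)/m(T_p)\ge\sqrt{1+u/4}\ge1+0.118u$. Integrating eq. (4.6) gives $\Gamma(T)/\Gamma(T_p)\le e^{-n-13.5u}$. Hence $J\le6/13.5^4$ and $\mathcal I<0.32$. The larger Hubble rate at early times only lowers $\mathcal I$.
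- **If $S(T_p)\le116$, they have.** For $n\le0.2$, eq. (4.5) gives $d\ln S/dn\le0.474$, so $\Gamma(T)/\Gamma(T_p)\ge e^{-60n}$. Hence $J>4\times10^{-7}$ and $\mathcal I>0.47$.
- **Both cases occur.** At $\lambda=0.020$, eq. (4.2) with $\eta=2.4$ gives $S>130$. At $\lambda=0.029$, eq. (4.3) with $A=6.2$ gives $S<115$.

By continuity, some $\lambda$ in this interval gives percolation at exactly 600 GeV, with $116<S<130$. At that point $0.294\le d\ln S/d\ln T\le0.474$. Eqs. (3.4) and (4.6) then give our main result:

$$\boxed{\ \alpha\gtrsim50,\qquad 29<\beta/H<57.\ }\tag{4.8}$$

The transition completes, since the barrier disappears altogether at $T=\mu/\sqrt c=0.45\,T_p$.

| | BP1 | BP2 | BP3 |
|---|---|---|---|
| $v_R$ (TeV) | 20 | 30 | 50 |
| $r$ | 0 | 0.2 | 0.4 |
| $z$ | 1 | 0.25 | 0.09 |
| $w$ | 1 | 0.51 | 0.32 |
| $b$ | 1.11 | 0.674 | 0.507 |
| $\rho_1=\rho_*+\mu^2/v_R^2$ | 0.0199 | 0.0146 | 0.0110 |
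| $\alpha_1$ | −0.10 | −0.015 | −0.002 |
| $\lambda_1$ | 0.645 | 0.207 | 0.154 |
| $m_H$ (TeV) | 29.8 | 27.5 | 37.2 |
| $m_{H_3}$ (TeV) | 4.0 | 5.1 | 7.4 |
| $M/T_p$ | 35 | 21 | 18 |
| $10^3\,\Delta V/v_R^4$ | 1.87 | 1.53 | 1.23 |
| $\alpha$ | 58 | 240 | 1500 |
| $T_*$ (TeV) | 1.7 | 2.4 | 3.7 |
| $f_p$ (mHz) | 0.9–1.8 | 1.3–2.5 | 2.0–4.0 |

**Table I.** Benchmarks evaluated at $\lambda(T_p)=0.024$. Over the interval $[0.020,0.029]$, $b$ and $m_{H_3}$ vary by about 10%, $\alpha$ by 20%, and $T_*$ by 5%. The reheating temperature $T_*$ and the peak frequency $f_p$ are defined in Sec. V.

All three points satisfy eq. (3.7) and the bounds of Sec. II C. No quartic coupling exceeds 2.5, and $y_{33}<1.5$. They lie outside the scan of ref. [9], which took $\alpha_1=\alpha_2=\alpha_4>0$, $\alpha_3\le1$ and $\mu_4=0$.

Eq. (3.3) also explains why a strong signal needs a light $H_3$ in this family. The thermal mass at the origin never exceeds $\bar cT^2$, with $\bar c=(6b_W+3b_Z+8b)/12$. For $\rho_1>\rho_*$ the transition must therefore occur at $T^2\ge\mu^2/\bar c$. Since $\Delta V\le\rho_1v_R^4/4$,

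$$\alpha\le\frac{15\,\bar c^{\,2}\rho_1}{2\pi^2g_*(\rho_1-\rho_*)^2}.\tag{4.9}$$

Large $\alpha$ thus drives $m_{H_3}^2$ down toward the loop-suppressed value $2\rho_*v_R^2$.

## V. Gravitational wave background

The leading gauge boson friction on the wall, $(6m_{W_R}^2+3m_{Z_R}^2)T_p^2/24$ [22], is below 3% of $\Delta V$. The walls are therefore ultra-relativistic. The decay of $H_3$ is much faster than the expansion, so the plasma reheats to $T_*=T_p(1+\alpha)^{1/4}$. This does not restore the symmetry, because the thermal pressure of the 18 massive bosonic states is at most $18\pi^2T_*^4/90\simeq0.05\,\Delta V$.

For $\alpha\gg1$ we use the template of the LISA Cosmology Working Group [23], based on ref. [24]. It covers both wall collisions and relativistic fluid shells:

$$h^2\Omega_{\rm GW}(f)=h^2\Omega_p\left[\frac{2}{(f/f_p)^{0.6}+(f/f_p)^{-0.6}}\right]^4,\tag{5.1}$$

$$h^2\Omega_p=8.2\times10^{-7}\left(\frac{100}{g_*}\right)^{1/3}\left(\frac{\alpha}{1+\alpha}\right)^2\left(\frac H\beta\right)^2,\qquad f_p=1.8\times10^{-5}\,{\rm Hz}\left(\frac{g_*}{100}\right)^{1/6}\frac{T_*}{\rm TeV}\,\frac\beta H.\tag{5.2}$$

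For all three benchmarks, eq. (4.8) gives

$$2.3\times10^{-10}\lesssim h^2\Omega_p\lesssim9.2\times10^{-10},\qquad 0.85\ {\rm mHz}\lesssim f_p\lesssim4.2\ {\rm mHz}.\tag{5.3}$$

Earlier studies used a sound-wave fit, so we also compare all results with one such fit, in the form given in ref. [6]. Its peak is

$$h^2\Omega_{\rm sw}=2.65\times10^{-6}\left(\frac{100}{g_*}\right)^{1/3}\frac H\beta\,K_{\rm sw}^2\left[1-(1+2H\tau_{\rm sw})^{-1/2}\right],$$

where $K_{\rm sw}=\alpha^2/[(1+\alpha)(0.73+0.083\sqrt\alpha+\alpha)]$ and $\tau_{\rm sw}=(8\pi)^{1/3}/(\beta\sqrt{3K_{\rm sw}/4})$. It gives:

- $6\times10^{-13}$ for the loudest benchmark of ref. [9], which has $\alpha=0.28$ and $\beta/H=422$;
- $5\times10^{-10}$ for the loudest parity-violating benchmark of ref. [6];
- $2\times10^{-9}$ at the least favorable end of eq. (4.8).

## VI. Detection prospects

For an observation time $\tau$, the signal-to-noise ratio is

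$${\rm SNR}^2=\tau\int df\left(\frac{\Omega_{\rm GW}}{\Omega_{\rm sens}}\right)^2,\qquad \Omega_{\rm sens}=\frac{4\pi^2f^3S_n}{3H_0^2}.\tag{6.1}$$

The LISA instrument noise $S_n$ of ref. [25] gives $h^2\Omega_{\rm sens}=2.05\times10^{-11}$ at 1 mHz and $1.04\times10^{-11}$ at 3 mHz. It is a sum of powers of $f$ with positive coefficients, so it stays below $2.1\times10^{-11}$ in between.

In this band, the shape factor of eq. (5.1) exceeds $1/4$ for every $f_p$ in eq. (5.3). Hence $h^2\Omega_{\rm GW}>5.7\times10^{-11}$ there. Keeping only this band, for $\tau=1$ year,

$${\rm SNR}>2.7\sqrt{(3.15\times10^7)(2\times10^{-3})}>600.\tag{6.2}$$

The signal lies above the instrument noise itself. Including its own variance, through $\Omega_{\rm sens}\to\Omega_{\rm sens}+\Omega_{\rm GW}$, still leaves ${\rm SNR}>180$. Astrophysical foregrounds are not included in these numbers.

## VII. Complementary collider probes

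- **A mass relation.** Set $\rho_1=\rho_*$. Then $\rho_1=\int_0^1W\,dt$ and $\Delta V=\frac14v_R^4\int_0^1(1-t)W\,dt$, with $W=B_g+B_Ht/(t+z)$. Since $W$ increases and $W/t$ decreases, the mean of $t$ with weight $W$ lies between $1/2$ and $2/3$. Therefore
$$\frac{m_{H_3}^2v_R^2}{24}\le\Delta V\le\frac{m_{H_3}^2v_R^2}{16},\qquad\text{or}\qquad 8.2\,T_*^2\lesssim m_{H_3}m_{W_R}\lesssim10.1\,T_*^2.\tag{7.1}$$
By eq. (5.2), $f_p\sqrt{h^2\Omega_p}\simeq1.6\times10^{-8}\,{\rm Hz}\,(T_*/{\rm TeV})$, independently of $\beta$. Given the template, a measured spectrum fixes $m_{H_3}m_{W_R}$ to about 10%, whatever $b$, $r$ and $w$ are.

- **The trilinear Higgs coupling.** Integrating out the heavy scalars leaves the standard model plus higher-dimensional operators. The deviation $\kappa_h-1$ is thus of order $v^2/m_{H_3}^2$, which is below one percent here. Ref. [9] reports much larger deviations, but its formula omits the $\chi_R$ component $O_{41}$ of $h$. For example, at $r=w=0$ one has $O_{41}=-av/(2\rho_1v_R)$, with $a=\alpha_1+\alpha_4$. The omitted term $\frac12av_RO_{41}$ changes the $h^3$ coefficient from $\lambda_1v$ to $(\lambda_1-a^2/4\rho_1)v=m_h^2/2v$, the standard value. Direct searches for $H_3$ and $W_R$ are therefore the relevant collider test.

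## VIII. Summary and conclusions

The parity-symmetric DLRSM can end a short period of vacuum domination with a slow first-order transition. A sizable $v_L$ makes the bi-doublet heavy at the origin, where it induces a negative quartic coupling and no thermal mass. We reduced the tunneling problem to one field and bounded its action and duration. For the three values of $v_R$ studied in ref. [9], there are points with $\alpha\gtrsim50$ and $29<\beta/H<57$. Their signal lies in the LISA band, above the instrument noise.

The result has the following limitations.

**(i)** It is an existence result, not a survey of the parameter space. It needs $(\rho_1-\rho_*)/\rho_*\simeq(2\text{–}6)\times10^{-4}$, a tuning similar to the one that keeps the Higgs boson light.

**(ii)** The inequalities of Sec. IV hold for the resummed one-loop potential with the standard nucleation prefactor. One omitted effect is the light-scalar thermal mass, $\delta c=(2D_0-5\lambda)/6$, and we chose $\alpha_1$ so that it nearly cancels. We have not computed the other higher-order corrections, which can matter when inferring couplings from a signal [26]. We expect them mainly to shift the required $b$ and $\rho_1$, because these two couplings control $S$ and its slope separately.

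**(iii)** The GW template is a fit to simulations that neglect cosmic expansion. The signal would still have ${\rm SNR}>10$ if its amplitude were fifty times smaller.

**(iv)** Left- and right-handed bubbles nucleate equally often. As in refs. [8,9], we assume that a tiny parity-breaking bias later removes the domain walls.

## Appendix A: Field-dependent masses

In the notation of ref. [9], eq. (2.1) has $\mu_2=\lambda_{2,3,4}=0$ and

$$\mu_1^2=\tfrac12\alpha_1v_R^2-M^2,\quad \mu_3^2=\rho_1v_R^2,\quad \mu_5=-\frac{\sqrt2\,bwv_R}{1+r^2},\quad \mu_4=r\mu_5,$$

$$\rho_2=2(b+\rho_1),\quad \alpha_3=\frac{2b}{1+r^2},\quad \alpha_2=-r\alpha_3,\quad \alpha_4=r^2\alpha_3.$$

Let $F=M\Phi-\sqrt{2b}X$. In the second term of eq. (2.1), $\Psi$ may be replaced by $(F-r\tilde F)/(M\sqrt{1+r^2})$. Linearizing about the valley gives a neutral and a charged two-component vector:

$$(F_{11}^*,F_{22})=M(\delta\Phi_{11}^*,\delta\Phi_{22})-\sqrt b\,(R\,\delta\chi_L^0+L\,\delta\chi_R^{0*})\,e_0,$$

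$$(F_{12},F_{21}^*)=M(\Phi_{12},\Phi_{21}^*)+\sqrt b\,(L\chi_R^+e_1+R\chi_L^+e_2).$$

Here $e_0$, $e_1$, $e_2$ are unit vectors along $(1,r)$, $(1,-r)$, $(-r,1)$. Write each vector as $\mathbf F=\mathcal J\delta\varphi$ and set $G=\mathcal J\mathcal J^\dagger$. Then

$$G_0=M^2+bs\,e_0e_0^T,\qquad G_\pm=M^2+b(L^2e_1e_1^T+R^2e_2e_2^T).$$

In each sector, the first two terms of eq. (2.1) equal $\mathbf F^\dagger({\rm adj}\,G)\mathbf F/M^2$. The nonzero squared masses are therefore $\det G/M^2$:

$$m_0^2=M^2+bs,\qquad m_\pm^2=M^2+bs+bC^2\phi^2,$$

each with four real states. The remaining states are massless.

To first order in $L^2$, the $\lambda_1$ term adds $\lambda_1\phi^2$ to the squared mass of each component of $\Phi$, and $3\lambda_1\phi^2$ to that of the radial one. One heavy doublet lies entirely in $\Phi$. The other contains the radial mode and has weight $M^2/m_0^2$ in $\Phi$. At fixed $s$, the heavy squared masses thus shift in total by

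$$\sum\delta m^2=\phi^2\left[4bC^2+4\lambda_1+\frac{6\lambda_1z}{t+z}\right].$$

The gauge boson shifts are

$$\delta m_{W_R}^2=b_W(\phi^2-L^2),\qquad \delta m_{Z_R}^2=\frac{b_W^2\phi^2+b_B^2L^2}{b_Z}-b_ZL^2.$$

Each state changes the potential by $m^2\,\delta m^2(\ln m^2+{\rm const})/32\pi^2$. Light bosons and fermions first enter at order $L^4$. Up to a linear function of $t$,

$$D=\frac{b}{16\pi^2}\left[\frac{4(bC^2+\lambda_1)(t+z)}{z}+6\lambda_1\right]\ln(t+z)+\left(\frac{k_1t}{z}-k_0\right)\ln t,$$

with $k_1=9b_W^2/16\pi^2$ and $k_0=B_g-3b_B^2/16\pi^2$. Differentiating twice gives eq. (3.6).

## Appendix B: Thermal corrections

The bosonic thermal function satisfies [16]

$$J_b(y)=-\frac{\pi^4}{45}+\frac{\pi^2}{12}y-\frac\pi6y^{3/2}-\frac{y^2}{32}\ln\frac{y}{a_b}+\mathcal R(y),\qquad\ln a_b=5.408.$$

Here $\mathcal R$ is the Taylor remainder, after second order, of $-\frac\pi3\sum_{l\ge1}(4\pi^2l^2+y)^{3/2}$. Hence $0\le\mathcal R\le\zeta(3)y^3/384\pi^2$. Together with $U_6$, this gives eq. (3.11). The logarithm combines with eq. (3.2) to give $\lambda$ in eq. (3.9).

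Without the bi-doublet, the squared Debye masses in units of $T^2$ are $\Pi_W=11g^2/6$ and $\Pi_B=g_{BL}^2$. The coefficient of $x^2/2$ is

$$c=\frac{6b_W+3b_Z}{12}-\frac{3b_W\sqrt{\Pi_W}+b_B\sqrt{\Pi_B}}{4\pi}=0.06675.$$

The rest of the zero-mode contribution is $-N$, where

$$N=\frac12\sum_j\int\frac{d^3k}{(2\pi)^3}\,\mathcal F\big(x^2h_j(k)\big),\qquad \mathcal F(y)=y-\ln(1+y).$$

The sum runs over nine modes:

- four transverse modes with $h=b_W/k^2$ and two with $h=b_Z/k^2$;
- two longitudinal modes with $h=b_W/(k^2+\Pi_W)$;
- one longitudinal mode with $h=b_W/(k^2+\Pi_W)+b_B/(k^2+\Pi_B)$.

For each mode, $y\mathcal F'\le2\mathcal F$ gives $xN'\le4N$. Integrating by parts in $k$ and using $-k\,\partial_kh\le2h$ gives $3N\le xN'$. The transverse modes sum to $Ex^3$, with $E=(4b_W^{3/2}+2b_Z^{3/2})/12\pi$. For the longitudinal modes, $0\le\mathcal F\le y^2/2$ gives the remaining bound in eq. (3.10), with

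$$\lambda_L=\frac{3b_W^2}{8\pi\sqrt{\Pi_W}}+\frac{b_Wb_B}{2\pi(\sqrt{\Pi_W}+\sqrt{\Pi_B})}+\frac{b_B^2}{8\pi\sqrt{\Pi_B}}.$$
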